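\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amscd,cite}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}

\title[Vector and Jordan Schwarz--KdV equations]
{On the systems associated with the vector and Jordan Schwarz--KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balakhnev and Sokolov attached to the vector Schwarz--KdV equation a
Volterra-type chain, a negative flow, a system of NLS type and a
3D-consistent hyperbolic system, and left their existence unexplained.
We prove that these systems, together with infinitely many commuting higher
flows, exist for every multi-component evolution equation that has a
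regular, non-degenerate, 3D-consistent rational superposition formula.
We verify these conditions for the Schwarz--KdV equation over any unital
Jordan algebra and find all the systems in closed form. The hyperbolic
system is consistent without the negative flows if and only if the algebra
is associative.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry approach has produced several lists of integrable vector
equations
\begin{equation}\label{vec}
u_t=u_{xxx}+f_2u_{xx}+f_1u_x+f_0u
\end{equation}
whose coefficients are functions of scalar products \cite{MS1,MS2}.
A prominent example is the vector Schwarz--KdV equation \cite{SS1}
\begin{equation}\label{vSK}
u_t=u_{xxx}-3\frac{(u_x,u_{xx})}{(u_x,u_x)}u_{xx}
+\frac32\frac{(u_{xx},u_{xx})}{(u_x,u_x)}u_x .
\end{equation}
Its B\"acklund transformation and superposition formula are given in
\cite{MS2}.

Balakhnev and Sokolov \cite{BS} added four more systems to these: a
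Volterra-type chain, a negative flow, a system of NLS type and a hyperbolic
system. They obtained them by large computations and presented their
existence as an experimental fact. They also asked whether every equation
\eqref{vec} has such companions. For scalar equations, Adler \cite{A1}
derived negative flows and their consistency from commuting Volterra-type
symmetries of a lattice. These symmetries have to be supplied for each
equation; see also \cite{Kol}. A chain compatible with the B\"acklund
transformation is known for the vector sine-Gordon equation as well
\cite{MPW}.

In Section \ref{gen} we show that all four systems come from the
superposition formula. The essential property is that one step of this
formula becomes the identity when its two parameters coincide. The argument
works for any number of components and any order of the equation, and it
gives whole commuting hierarchies (Theorems \ref{T1} and \ref{T2}). This
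answers the question of \cite{BS} for all equations that satisfy conditions
(S1)--(S5) below. We do not claim that every integrable equation \eqref{vec}
satisfies them.

In Section \ref{jor} we verify these conditions for the Schwarz--KdV
equation over an arbitrary unital Jordan algebra and write out the systems
(Theorem \ref{T3}). This covers the vector, matrix, exceptional and
non-semisimple cases at once. For instance, the hyperbolic system, whose
vector version required expressions with several hundred thousand terms in
\cite{BS}, is
$$
u_{z_iz_j}=\Big\{u_{z_i},\,
\frac{\alpha_i\sigma_j-\alpha_j\sigma_i}{\alpha_i-\alpha_j},\,u_{z_j}\Big\},
\qquad\text{where}\quad \{u_{z_i},\sigma_i,u_x\}=u_{z_ix}.
$$
In \cite{BS} it was observed that the scalar hyperbolic system is consistent
by itself and the vector one is not. Theorem \ref{T4} identifies the
obstruction as the non-associativity of the algebra. Section \ref{vect}
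returns to \eqref{vSK}.

Several ingredients are borrowed. Merging two lattice parameters is the skew
continuum limit \cite{HJN}. Taking the logarithm of a transfer operator at a
regular point is standard for quantum spin chains \cite{Fad}. The elimination
of shifts in Section \ref{neg} follows \cite{A1}. The Jordan Schwarz--KdV
equation is due to Svinolupov and Sokolov \cite{SS2}. Jordan chains of
Volterra type and the accompanying derivative NLS systems were studied in
\cite{ASY} (see \cite{A2} for the sphere), and we claim no novelty for these
equations taken separately. The maps $\Gamma$ of Section \ref{jor} and their
permutability come from the theory of isothermic submanifolds
\cite{BDPP,BHMR}. We reprove the facts about them that we need, since our
algebra need not be semisimple.

\section{General case}\label{gen}

\subsection{B\"acklund transformation and superposition formula}

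Let $u\in\C^N$. Functions are rational unless stated otherwise, and
identities are understood for generic arguments. Consider an evolution
equation $u_t=K[u]$ with a family of B\"acklund transformations
\begin{equation}\label{B}
v_x=B(u,v,u_x;\alpha),\qquad \alpha\in\C^*,
\end{equation}
where $B$ is birational in $u_x$. This means that the $t$-derivative of
\eqref{B}, computed from $u_t=K[u]$ and $v_t=K[v]$, vanishes modulo
\eqref{B}. We draw \eqref{B} as an edge from $u$ to $v$ with label $\alpha$,
and solve the superposition formula for the vertex $w$ of the Bianchi diagram:
$$
\begin{CD}
w @>\alpha>> s\\
@A\beta AA @AA\beta A\\
u @>>\alpha> v
\end{CD}
\qquad\qquad w=W(u,v,s;\alpha,\beta).
$$
Replacing the path $u\to v\to s$ by $u\to w\to s$ is called a \emph{flip}.
We assume the following.
\begin{itemize}
\item[(S1)] $W$ is birational in each of $u,v,s$, and $W(u,w,s;\beta,\alpha)=v$.
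\item[(S2)] If $u\to v\to s$ are solutions of $u_t=K[u]$ linked by \eqref{B},
then so are $u\to w\to s$.
\item[(S3)] The formula is 3D-consistent \cite{ABS}: the two sequences of
three flips that reverse the labels on a path of three edges give the same
result.
\item[(S4)] $W$ is regular at $\beta=\alpha$, and the flip is trivial there.
Thus, for $\beta=\alpha(1+\theta)$,
\begin{equation}\label{reg}
W=v+\theta R(u,v,s;\alpha)+\theta^2S(u,v,s;\alpha)+\dots
\end{equation}
\end{itemize}
A familiar example is the formula $w=v+(\beta-\alpha)/(u-s)$ for the potential
KdV equation.

Fix generic parameters $\alpha_1,\dots,\alpha_k$. Consider a lattice $u(n)$,
$n\in\mathbb Z^k$, in which the edges of the $i$th direction $e_i$ have label
$\alpha_i$. By (S1)--(S3), the following variables are free and determine all
the others: the values $u(n)$ on the coordinate axes, and the $x$-derivatives
of $u=u(0)$. Let $F$ be the field of rational functions of their components.
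The shifts $T_i$ are automorphisms of $F$, the total derivatives $D_x,D_t$ are
derivations of $F$, and all these operators commute.

A \emph{symmetry} is a derivation of $F$ that commutes with $D_x$, $D_t$ and
all $T_i$. In other words, it is a flow compatible with the evolution
equation, the B\"acklund transformations and the superposition formula.

\subsection{Volterra-type chain}

When only one direction $i$ is involved, we write $T=T_i$, $\alpha=\alpha_i$
and $u_l=T^lu$. We denote by $R_-,R_0,R_+$ the Jacobian matrices of
$R(u_{-1},u,u_1;\alpha)$ with respect to its three arguments.

\begin{theorem}\label{T1}
Under conditions {\rm(S1)--(S4)} there are pairwise commuting symmetries
$\p_{i,m}$, where $1\le i\le k$ and $m\ge1$. The first ones,
$\p_{z_i}=\p_{i,1}$, are the chains
\begin{equation}\label{chain}
u_{z_i}=R(T_i^{-1}u,\,u,\,T_iu;\alpha_i).
\end{equation}
The function $\p_{i,m}u$ depends only on $u_{-m},\dots,u_m$, and its Jacobian
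matrix with respect to $u_m$ is $\frac1m R_+T(R_+)\cdots T^{m-1}(R_+)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a formal layer.} Fix $i$ and put $\beta=\alpha(1+\theta)$.
The equation
\begin{equation}\label{psi}
\psi=W(u,u_1,T\psi;\alpha,\beta)
\end{equation}
has a unique power series solution $\psi=u_1+O(\theta)$ with coefficients in
$F^N$. Indeed, by \eqref{reg} the coefficient of $\theta^m$ on the right
involves only lower coefficients of $\psi$.

Let $\psi(n)$ be the shifts of $\psi$. We claim that they form the next layer
of the lattice in an extra direction with label $\beta$. That is, $\psi(n)$
satisfies the same equations as $u(n)$, it is joined to $u(n)$ by a
$\beta$-edge, and the superposition formula holds on all faces between the
two layers.

Take the site $n^*=(L,\dots,L)$ with $L$ large. Attach to $u(n^*)$ a
$\beta$-edge ending at a new independent variable $y^*$. By (S1)--(S3), this
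generates a genuine layer $y(n)$ with all the claimed properties. For
$n\le n^*$, the value $y(n)$ is obtained by flips that move the $\beta$-edge
back along a monotone path from $n$ to $n^*$. The vertices of such a path are
algebraically independent. Flips preserve this property, even at $\theta=0$,
where the flips with labels $\alpha,\beta$ do nothing. Hence $y(n)$ is a power
series in $\theta$.

The layer $y$ obeys \eqref{psi} along every edge of direction $i$, and each
use of \eqref{psi} fixes one more coefficient. Therefore
$$
y(n)\equiv\psi(n)\pmod{\theta^{L-n_i}}.
$$
These congruences may be differentiated, since the derivatives of $y^*$ in $x$
and $t$ are also power series in $\theta$. So each claimed relation holds for
$\psi$ modulo an arbitrarily high power of $\theta$. This proves the claim.

\emph{Step 2: the logarithm.} We have $\psi(n-e_i)\equiv u(n)\pmod\theta$.
Hence substituting $\psi(n-e_i)$ for $u(n)$ in the free variables defines an
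automorphism $A=A_i(\theta)=1+\sum\theta^mA_m$ of $F[[\theta]]$ that fixes
$\theta$. The two layers satisfy the same equations, so $A$ commutes with
$D_x$, $D_t$ and all shifts. The logarithm of an automorphism congruent to the
identity is a derivation. Thus the coefficients of
$$
\ln A_i(\theta)=\sum_{m\ge1}\theta^m\p_{i,m}
$$
are symmetries. Equation \eqref{psi} now reads
\begin{equation}\label{Au}
Au=W(u_{-1},u,Au_1;\alpha,\beta).
\end{equation}
Its first-order term is \eqref{chain}.

By induction from \eqref{Au}, $A_mu$ depends on $u_{-1},\dots,u_m$ and has
Jacobian $\Pi=R_+\cdots T^{m-1}(R_+)$ with respect to $u_m$. By the chain
rule, any product $A_{m_1}\cdots A_{m_r}u$ with $\sum m_l=m$ depends on
$u_{-m},\dots,u_m$ and has the same Jacobian $\Pi$. So the Jacobian of
$\p_{i,m}u$ is $\Pi$ times the coefficient of $\theta^m$ in
$\ln(1+\theta+\theta^2+\dots)$. This coefficient is $1/m$.

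\emph{Step 3: commutativity.} Take any $i,j$, possibly equal. Put
$\gamma=\alpha_j(1+\theta')$, $E=A_i(\theta)T_i$ and $E'=A_j(\theta')T_j$.
Attach to $u(n^*)$ a $\beta$-edge followed by a $\gamma$-edge, with two new
independent vertices. This generates three layers $y,y',y''$, shifted from
$u$ in the directions $\beta$, $\gamma$ and both. As in Step 1, their values
at $n\le n^*$ are power series in $\theta,\theta'$. For $i=j$ we use here
(S4) also for the flip with labels $\beta,\gamma$.

We now work near $n=0$, modulo a power of the ideal $(\theta,\theta')$ that
grows with $L$. Step 1 gives $y\equiv Eu$ and $y'\equiv E'u$. Since $y''$ is a
$\gamma$-layer over $y$, it is congruent to the series $E'u$ evaluated on $y$,
which is $EE'u$. Since $y''$ is also a $\beta$-layer over $y'$, it is
congruent to $E'Eu$. Letting $L\to\infty$, we get $EE'u=E'Eu$.

Both $E$ and $E'$ commute with the shifts and with $D_x$, so $EE'=E'E$. Hence
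$\ln A_i(\theta)$ and $\ln A_j(\theta')$ commute.
\end{proof}

The construction involves no choices, so it inherits any linear symmetry
group of $K,B,W$. For the orthogonal group, the first fundamental theorem of
invariant theory shows that $\p_{i,m}u$ is a combination of
$u_{-m},\dots,u_m$ with coefficients depending on scalar products. Thus
vector equations have vector chains.

\subsection{Negative flow and 3-D consistent hyperbolic system}\label{neg}

By \eqref{chain} and \eqref{B}, the derivatives $u_z$ and $u_{zx}$ are
functions of $u,u_x,u_{\pm1}$. We add a non-degeneracy condition.
\begin{itemize}
\item[(S5)] The matrices $R_\pm$ are invertible, and so is the Jacobian
matrix of $(u_z,u_{zx})$ with respect to $(u_1,u_{-1})$.
\end{itemize}

\begin{theorem}\label{T2}
Under conditions {\rm(S1)--(S5)}, the function $u$ satisfies a system
\begin{equation}\label{GH}
\begin{aligned}
u_{z_ixx}&=G_i(u,u_x,u_{xx},u_{z_i},u_{z_ix}),\\
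u_{z_iz_j}&=H_{ij}(u,u_x,u_{z_i},u_{z_ix},u_{z_j},u_{z_jx}),\qquad i\ne j,
\end{aligned}
\end{equation}
with algebraic right-hand sides. This system is 3D-consistent: the relations
$$
(G_i)_{z_j}=(G_j)_{z_i}=D_x^2H_{ij},\qquad (H_{ij})_{z_l}=(H_{il})_{z_j}
$$
hold by virtue of \eqref{GH} for distinct $i,j,l$. The evolution equation and
all the flows $\p_{i,m}$ are commuting symmetries of \eqref{GH}.
\end{theorem}

\begin{proof}
The pair $(\p_z^{m+1}u,\p_z^{m+1}u_x)$ depends on $u_x$ and on $u_l$ with
$|l|\le m+1$. Its Jacobian with respect to $(u_{m+1},u_{-m-1})$ is the
Jacobian in (S5) multiplied by
$$
\operatorname{diag}\big(T(R_+)\cdots T^m(R_+),\ T^{-1}(R_-)\cdots T^{-m}(R_-)\big),
$$
so it is invertible. Hence the passage from the free variables of $F$ to
\begin{equation}\label{new}
u,\quad D_x^mu,\quad \p_{z_i}^mu,\quad \p_{z_i}^mu_x\qquad(m\ge1)
\end{equation}
is block triangular and locally invertible. In particular, the variables
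\eqref{new} are algebraically independent.

The derivative $u_{z_ixx}$ depends on $u,u_x,u_{xx}$ and $T_i^{\pm1}u$. By the
superposition formula, $u_{z_iz_j}$ depends on $u$, $T_i^{\pm1}u$ and
$T_j^{\pm1}u$. Eliminating the shifts gives \eqref{GH}.

After reduction by \eqref{GH}, each consistency or symmetry condition is a
relation among the variables \eqref{new}. It holds on the lattice, because
the derivations commute by Theorem \ref{T1}. Since the variables are
independent, it holds identically.
\end{proof}

\subsection{System of NLS type}

Put $v=u_1$ and $\p_2=\p_{i,2}$. The coefficient of $\theta^2$ in $Au$ is
$\p_2u+\frac12u_{zz}$. Comparing with \eqref{Au}, we get the first of the
equations
\begin{equation}\label{genNLS}
\begin{aligned}
\p_2u&=-\tfrac12u_{zz}+R_+v_z+S,\\
\p_2v&=\phantom{-}\tfrac12v_{zz}-T(R_0)v_z-T(R_-)u_z+T(S),
\end{aligned}
\end{equation}
where $S=S(u_{-1},u,u_1;\alpha)$. To get the second, substitute
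$R_+v_z=u_{zz}-R_0u_z-R_-\p_zu_{-1}$ into the first and apply $T$.

By (S5), $u_{-1}$ is a function of $u,v,u_z$, and $u_2$ is a function of
$u,v,v_z$. So \eqref{genNLS} is a closed second-order system with the
constant separant of the NLS equation. The flows $\p_{i,m}$ are its higher
symmetries.

\section{Around the Jordan Schwarz--KdV equation}\label{jor}

Let $J$ be a finite-dimensional complex Jordan algebra with unit $1$. Let
$L(a)$ be the operator of multiplication by $a$, and put
$$
P(a)=2L(a)^2-L(a^2),\qquad \{a,b,c\}=\big(P(a+c)-P(a)-P(c)\big)b.
$$
For matrices, $P(a)b=aba$ and $\{a,b,c\}=abc+cba$. We consider the following
equation, B\"acklund transformation and superposition formula:
\begin{gather}
u_t=u_{xxx}-\tfrac32P(u_{xx})u_x^{-1},\label{JSK}\\
v_x=\alpha P(v-u)u_x^{-1},\label{JB}\\
\alpha(w-u)^{-1}-\beta(v-u)^{-1}=(\alpha-\beta)(s-u)^{-1}.\label{Jsup}
\end{gather}

\begin{theorem}\label{T3}
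For every $J$, the equations \eqref{JSK}--\eqref{Jsup} satisfy
{\rm(S1)--(S5)}, and $\alpha_i$ may be any distinct non-zero numbers. The same
is true when \eqref{JSK} is replaced by any member of a commuting hierarchy
of local equations of orders $3,5,7,\dots$ that begins with it. The
associated systems are the chain \eqref{Jchain}, the negative flow
\eqref{Jneg}, the NLS-type system \eqref{JNLS} and the hyperbolic system
\eqref{Jhyp}.
\end{theorem}

The proof is given in Sections \ref{conf}--\ref{hyp}. Every element and
operator that we invert is invertible when the variables are generic
multiples of $1$. Hence it is invertible generically.

\subsection{Conformal vector fields}\label{conf}

We use the standard identities \cite{Mc1}
\begin{gather}
P(a^{-1})=P(a)^{-1},\qquad (P(a)b)^{-1}=P(a^{-1})b^{-1},\qquad
\{a,a^{-1},y\}=2y,\notag\\
(a+y)^{-1}=a^{-1}-P(a^{-1})\big(y-P(y)a^{-1}\big)+O(y^3),\label{inv}\\
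\big(a^{-1}-(a+b)^{-1}\big)^{-1}=a+P(a)b^{-1},\label{hua}
\end{gather}
and also
\begin{equation}\label{mac}
\begin{gathered}
P(a)\{b,y,a^{-1}\}=\{a,b,y\},\qquad \{a,P(b^{-1})a,b\}=2P(a)b^{-1},\\
\{a,b,\{a,b,y\}\}=\{a,P(b)a,y\}+2P(a)P(b)y.
\end{gathered}
\end{equation}
The identities \eqref{mac} involve two elements and their inverses, and are at
most linear in a third. By Macdonald's theorem with inverses \cite{Mc2}, it is
enough to check them in associative algebras, where they are immediate.

Let $\g$ be the space of vector fields $X(\psi)=a+A\psi+P(\psi)b$ on $J$,
where $A$ lies in the span of the operators $\{c,d,\cdot\,\}$. It is a Lie
algebra with the bracket $[X,Y]=X'Y-Y'X$, the prime denoting the differential
in $\psi$. It is preserved by translations, by the inversion
$\psi\mapsto\psi^{-1}$ and by the invertible maps $P(c)$ \cite{Koe}. We call
a local transformation \emph{conformal} if it preserves $\g$. The flows of
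the fields of $\g$ are conformal.

The fields of $\g$ that vanish to second order at $u$ form the space
$\n_u=\{P(\psi-u)c:\ c\in J\}$. Put
\begin{gather*}
\eta_u(\psi)=P(\psi-u)u_x^{-1},\\
M_{p,q}(\psi)=\psi-p+P(\psi-p)(p-q)^{-1}
=\big((\psi-p)^{-1}-(\psi-q)^{-1}\big)^{-1}.
\end{gather*}
The last equality is \eqref{hua}, and it shows that $M_{q,p}=-M_{p,q}$.

The field $\eta_u$ is the only element of $\n_u$ with
$\eta_u''(u_x,u_x)=2u_x$. The field $M_{p,q}$ is the only element of $\g$
that vanishes at $p$ and $q$ and has the identity as its differential at $p$.
These descriptions are invariant, so both fields are covariant under
conformal maps. In infinitesimal form, for $X\in\g$ and a variation $\delta$,
\begin{equation}\label{cov}
\begin{aligned}
\delta u=X(u),\quad \delta u_x=X'(u)u_x\quad&\Longrightarrow\quad
\delta\eta_u=[X,\eta_u],\\
\delta p=X(p),\quad \delta q=X(q)\quad&\Longrightarrow\quad
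\delta M_{p,q}=[X,M_{p,q}].
\end{aligned}
\end{equation}
The covariance relations are algebraic identities, so they also hold for
formal series.

\subsection{B\"acklund transformation and superposition formula}

Equation \eqref{JB} reads $v_x=\alpha\eta_u(v)$. Inverting both sides gives
$u_x=\alpha\eta_v(u)$, so it is symmetric in $u$ and $v$.

For an edge $(u,v)$ with label $\alpha$, introduce the conformal coordinate
$\xi=(\psi-u)^{-1}-(v-u)^{-1}$. Let $\Gamma_{u,v}(\kappa)$ be the
transformation
$$
\xi\mapsto\rho\,\xi,\qquad \rho=\frac{\alpha}{\alpha-\kappa}.
$$
Then \eqref{Jsup} says that $s=\Gamma_{u,v}(\beta)w$. In the coordinate $\xi$,
the field $M_{v,u}$ is the Euler field. So $\Gamma_{u,v}$ is its flow at time
$\ln\rho$. Hence $\Gamma_{u,v}$ is conformally covariant and
$\Gamma_{v,u}=\Gamma_{u,v}^{-1}$.

The constant, linear and quadratic fields in $\xi$ give a decomposition
$$
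\g=\n_u\oplus\g^0\oplus\n_v,\qquad X=X^u+X^0+X^v,
$$
where the fields of $\g^0$ vanish at both $u$ and $v$. The push-forward
$\Gamma_*$ multiplies the three summands by $\rho$, $1$ and $\rho^{-1}$. The
component $X^u$ is determined by the value $X(v)$, and $X^v$ by $X(u)$. In
particular,
\begin{equation}\label{atv}
(\Gamma_*X)(v)=\rho X(v).
\end{equation}

\begin{lemma}\label{L1}
Relation \eqref{Jsup} is invariant under the symmetries of the labelled
square, and it implies
\begin{equation}\label{perm}
\Gamma_{v,s}(\kappa)\Gamma_{u,v}(\kappa)=\Gamma_{w,s}(\kappa)\Gamma_{u,w}(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Let $c=\xi(w)$. This invertible element has a square root in $\C[c]$. The
conformal map $\psi\mapsto P(c^{1/2})(\xi(\psi)+c)^{-1}$ sends $u,v,w$ to
$0,1,\frac12$. By covariance we may therefore assume that the vertices are
scalars. Then all the maps $\Gamma$ are fractional-linear functions of $\psi$
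with scalar coefficients, computed in the associative algebra $\C[\psi]$.
So it suffices to treat $J=\C$.

In that case \eqref{Jsup} is the cross-ratio equation
$\alpha(s-w)(v-u)=\beta(s-v)(w-u)$, which has the required symmetry. The map
$\Gamma_{u,v}$ has the matrix $1-\frac\kappa\alpha\Pi_{v,u}$, where
$\Pi_{v,u}$ projects $\C^2$ onto the line $v$ along the line $u$. The
products of the projectors in \eqref{perm} vanish. It remains to check that
$$
\beta^{-1}\Pi_{s,v}+\alpha^{-1}\Pi_{v,u}=\alpha^{-1}\Pi_{s,w}+\beta^{-1}\Pi_{w,u}.
$$
With $u$ sent to $\infty$, each matrix entry follows from
$(\alpha-\beta)s=\alpha w-\beta v$, which is \eqref{Jsup}.
\end{proof}

The symmetry of the square gives (S1). Applying \eqref{perm} to a third
neighbour of $u$, with $\kappa$ its label, gives (S3). Writing \eqref{Jsup}
with $v$ as the base vertex, we obtain
\begin{equation}\label{JW}
W=v+\theta\big((1+\theta)(u-v)^{-1}-(s-v)^{-1}\big)^{-1},
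\qquad\beta=\alpha(1+\theta).
\end{equation}
This gives (S4).

\begin{lemma}\label{L2}
Let $\delta$ be a variation of $u,v,\psi$ with $\delta\psi=X(\psi)$, $X\in\g$.
Define $Y\in\n_u\oplus\n_v$ by $Y(u)=\delta u$ and $Y(v)=\delta v$. Then
$\hat\psi=\Gamma_{u,v}(\kappa)\psi$ satisfies
$\delta\hat\psi=\hat X(\hat\psi)$, where
\begin{equation}\label{dar}
\hat X=X+\frac{\kappa}{\alpha-\kappa}(X-Y)^u-\frac\kappa\alpha(X-Y)^v .
\end{equation}
\end{lemma}

\begin{proof}
Moving $u$ and $v$ by the flow of $Y$ conjugates $\Gamma$ by this flow. Hence
$\hat X=Y+\Gamma_*(X-Y)$, which is \eqref{dar}.
\end{proof}

Take $\delta=D_x$ and $X=\kappa\eta_u$. By \eqref{JB},
$Y=\alpha\eta_u+\alpha\eta_v$, and \eqref{dar} gives $\hat X=\kappa\eta_v$.
Thus
\begin{equation}\label{xpart}
\psi_x=\kappa\eta_u(\psi)\quad\Longrightarrow\quad
\hat\psi_x=\kappa\eta_v(\hat\psi).
\end{equation}
For $\psi=w$ and $\kappa=\beta$, this and the symmetry of the square prove the
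part of (S2) that concerns $x$-derivatives. So the field $F$, with the
operators $D_x$ and $T_i$, is defined. From now on $\eta=\eta_u$ and
$\Gamma_i=\Gamma_{u,T_iu}$.

\subsection{Evolution hierarchy}

\begin{lemma}\label{L3}
Let $\Omega\in\g$, with coefficients in an extension of $F$, satisfy
\begin{equation}\label{Om}
\Omega_x=\lambda[\eta,\Omega],\qquad T_i\Omega=\Gamma_i(\lambda)_*\Omega
\end{equation}
for a constant $\lambda$ different from all $\alpha_i$. Then the variation
$\delta u=\Omega(u)$ is compatible with \eqref{JB} and \eqref{Jsup}.
\end{lemma}

\begin{proof}
Put $X(\kappa)=\frac{\kappa}{\kappa-\lambda}\Omega$. For $v=T_iu$ and
$\alpha=\alpha_i$, formula \eqref{atv} gives $\delta v=X(\alpha)(v)$.

Since $\eta\in\n_u$, we have $\Omega_x(u)=0$. So
$\delta u_x=\Omega'(u)u_x$, and $\delta\eta=[\Omega,\eta]$ by \eqref{cov}.
Together with \eqref{Om} this yields
$$
\kappa\,\delta\eta-X_x+\kappa[\eta,X]
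=\Big(-\kappa-\frac{\kappa\lambda}{\kappa-\lambda}
+\frac{\kappa^2}{\kappa-\lambda}\Big)[\eta,\Omega]=0 .
$$
This means that $\delta\psi=X(\kappa)(\psi)$ satisfies the linearization of
$\psi_x=\kappa\eta(\psi)$. For $\kappa=\alpha$ we get compatibility with
\eqref{JB}.

In Lemma \ref{L2} we now have
$Y=\frac{\alpha}{\alpha-\lambda}\Omega^u+\Omega^v$. Formula \eqref{dar} gives
$$
\hat X=\frac{\kappa}{\kappa-\lambda}
\Big(\frac{\alpha}{\alpha-\lambda}\Omega^u+\Omega^0
+\frac{\alpha-\lambda}{\alpha}\Omega^v\Big)=T_iX(\kappa).
$$
For $\kappa=\alpha_j$ and $\psi=w=T_ju$, this says that the variation of
$\Gamma_i(\alpha_j)w$ equals $T_i(\delta w)$. That is compatibility with
\eqref{Jsup}.
\end{proof}

To construct $\Omega$, put $\lambda=\zeta^2$ and $\psi=u+\zeta^{-1}y$. The
equation $\psi_x=\lambda\eta(\psi)$ becomes
$P(y)u_x^{-1}=u_x+\zeta^{-1}y_x$. Since $\{u_x,u_x^{-1},y_m\}=2y_m$, it has a
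unique formal solution $y=u_x+\sum_{m\ge1}\zeta^{-m}y_m$. Here
$$
y_1=\tfrac12u_{xx},\qquad y_2=\tfrac14u_{xxx}-\tfrac18P(u_{xx})u_x^{-1},\qquad
y_m=2^{-m}D_x^{m+1}u+\text{lower-order terms}.
$$
Put $\psi^\pm=u\pm\zeta^{-1}y(\pm\zeta)$ and
$\Omega_\lambda=-2\zeta M_{\psi^+,\psi^-}$. The latter series is even in
$\zeta$.

By \eqref{xpart}, $\Gamma_i(\lambda)\psi^\pm$ solves the same Riccati equation
at the site $v=T_iu$. From the definition of $\Gamma$ and \eqref{JB}, it
equals $v\pm\zeta^{-1}v_x+\dots$. By uniqueness it coincides with
$T_i\psi^\pm$. So $\Omega_\lambda$ satisfies \eqref{Om}, by the covariance of
$M$. Lemma \ref{L3} then shows that each coefficient of
$$
\Omega_\lambda(u)=2\big(y(\zeta)^{-1}+y(-\zeta)^{-1}\big)^{-1}
=u_x+\sum_{m\ge1}\lambda^{-m}K_m
$$
defines a flow compatible with \eqref{JB} and \eqref{Jsup}. By \eqref{inv},
$K_m=4^{-m}D_x^{2m+1}u+\dots$ and
$$
K_1=y_2-P(y_1)u_x^{-1}=\tfrac14\big(u_{xxx}-\tfrac32P(u_{xx})u_x^{-1}\big).
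$$
Hence \eqref{JB} is a B\"acklund transformation for \eqref{JSK} and for every
equation $u_t=K_m$, and (S2) holds for all of them.

It remains to show that these flows commute. Let $\delta_\lambda$ be their
generating series, and let $\psi=\psi^\pm$ be taken with parameter $\kappa$.
Both $\delta_\lambda\psi$ and $X(\kappa)(\psi)$, expanded in $\lambda^{-1}$,
satisfy the linearized Riccati equation. So each coefficient $\Delta$ of
their difference obeys
$$
\Delta_x=\kappa\{\psi-u,u_x^{-1},\Delta\}=\big(\pm2\sqrt\kappa+O(1)\big)\Delta .
$$
Comparing the leading powers of $\kappa$ gives $\Delta=0$. Then \eqref{cov}
gives $(\kappa-\lambda)\delta_\lambda\Omega_\kappa=\kappa[\Omega_\lambda,\Omega_\kappa]$,
and therefore
$$
(\kappa-\lambda)\,\delta_\lambda\delta_\kappa u
=\kappa\,\Omega_\lambda'(u)\Omega_\kappa(u)-\lambda\,\Omega_\kappa'(u)\Omega_\lambda(u).
$$
The right-hand side is skew-symmetric in $\kappa,\lambda$. Hence
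$[\delta_\lambda,\delta_\kappa]=0$.

\subsection{Volterra-type chain and negative flow}

Put $a=(u-u_1)^{-1}$, $b=(u-u_{-1})^{-1}$ and $\sigma=\frac12(a+b)$. By
\eqref{JW}, the chain \eqref{chain} is
\begin{equation}\label{Jchain}
u_z=\big((u-u_1)^{-1}-(u-u_{-1})^{-1}\big)^{-1}=M_{u_1,u_{-1}}(u).
\end{equation}
Thus $a=\sigma+\frac12u_z^{-1}$ and $b=\sigma-\frac12u_z^{-1}$. The first
identity in \eqref{mac} gives
\begin{equation}\label{dM}
M'_{u_1,u_{-1}}(u)\,y=P(u_z)\big(P(a)-P(b)\big)y
=P(u_z)\{\sigma,y,u_z^{-1}\}=\{u_z,\sigma,y\}.
\end{equation}

By \eqref{JB}, we have $a_x=\alpha u_x^{-1}-P(a)u_x$, and the same equation
holds for $b$. The difference and the half-sum of these two equations are
\begin{equation}\label{sig}
u_{zx}=\{u_z,\sigma,u_x\},\qquad
\sigma_x=\alpha u_x^{-1}-P(\sigma)u_x-\tfrac14P(u_z^{-1})u_x .
\end{equation}
The operator $\{u_z,\cdot\,,u_x\}$ is generically invertible. So the first
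equation defines $\sigma$ as a rational function of $u_x,u_z,u_{zx}$, and then
$u_{\pm1}=u-(\sigma\pm\frac12u_z^{-1})^{-1}$. Moreover, $R_+=-P(u_z)P(a)$ and
$R_-=P(u_z)P(b)$. This proves (S5).

Now differentiate the first equation in \eqref{sig} with respect to $x$ and
use the second. The last two identities in \eqref{mac} give
\begin{align*}
\{u_{zx},\sigma,u_x\}&=\{u_z,P(\sigma)u_x,u_x\}+2P(u_x)P(\sigma)u_z,\\
\{u_z,\sigma_x,u_x\}&=2\alpha u_z-\{u_z,P(\sigma)u_x,u_x\}-\tfrac12P(u_x)u_z^{-1}.
\end{align*}
Adding them, we obtain the negative flow
\begin{equation}\label{Jneg}
u_{zxx}=\{u_z,\sigma,u_{xx}\}+2P(u_x)P(\sigma)u_z
-\tfrac12P(u_x)u_z^{-1}+2\alpha u_z .
\end{equation}

\subsection{System of NLS type}

From \eqref{JW} we have $S=P(u_z)b=P(u_z)a-u_z$. Put $v=u_1$ and
$\p_\tau=2\p_2+\frac32\p_z$. The first equation in \eqref{genNLS} becomes the
first equation of the system
\begin{equation}\label{JNLS}
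\begin{aligned}
u_\tau&=-u_{zz}-2P(u_z)\big(P(a)v_z-a\big)-\tfrac12u_z,\\
v_\tau&=\phantom{-}v_{zz}-2P(v_z)\big(P(a)u_z-a\big)-\tfrac12v_z,
\end{aligned}
\qquad a=(u-v)^{-1}.
\end{equation}
The relation $\sigma=a-\frac12u_z^{-1}$ gives
$$
\sigma_z+P(\sigma)u_z=P(a)v_z-a+\tfrac12P(u_z^{-1})u_{zz}+\tfrac14u_z^{-1}.
$$
So that equation can also be written as
\begin{equation}\label{zsym}
u_\tau=-2P(u_z)\big(\sigma_z+P(\sigma)u_z\big).
\end{equation}
Applying $T$ to \eqref{zsym} and using $T\sigma=-a+\frac12v_z^{-1}$, we get
the second equation in \eqref{JNLS}. By Theorem \ref{T2}, the flow
\eqref{zsym} is a $z$-symmetry of \eqref{Jneg} and belongs to an infinite
commuting sequence of them.

\subsection{3-D consistent hyperbolic system}\label{hyp}

Let $M_i=M_{T_iu,T_i^{-1}u}$, and let $\sigma_i$ be the element $\sigma$ for
the $i$th direction. By Lemma \ref{L1},
$T_iT_j^{\pm1}u=\Gamma_i(\alpha_j)T_j^{\pm1}u$ for $i\ne j$. Hence
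$T_iM_j=\Gamma_i(\alpha_j)_*M_j$, and the same argument applies to
$T_i^{-1}$. Formulas \eqref{atv} and \eqref{cov} now give
$$
(T_i^{\pm1}u)_{z_j}=\frac{\alpha_i}{\alpha_i-\alpha_j}M_j(T_i^{\pm1}u),
\qquad (M_i)_{z_j}=\frac{\alpha_i}{\alpha_i-\alpha_j}[M_j,M_i].
$$
Differentiating $u_{z_i}=M_i(u)$, we find
$$
(\alpha_i-\alpha_j)u_{z_iz_j}=\alpha_iM_j'(u)u_{z_i}-\alpha_jM_i'(u)u_{z_j}.
$$
By \eqref{dM}, this is
\begin{equation}\label{Jhyp}
u_{z_iz_j}=\Big\{u_{z_i},\,
\frac{\alpha_i\sigma_j-\alpha_j\sigma_i}{\alpha_i-\alpha_j},\,u_{z_j}\Big\},
\qquad \{u_{z_i},\sigma_i,u_x\}=u_{z_ix}.
\end{equation}
This completes the proof of Theorem \ref{T3}.

The same formulas give a zero-curvature representation with values in $\g$.
If $\psi$ is the neighbour of $u$ in one more direction, with label $\lambda$,
then
$$
\psi_x=\lambda\eta(\psi),\qquad T_i\psi=\Gamma_i(\lambda)\psi,\qquad
\psi_{z_i}=\frac{\lambda}{\lambda-\alpha_i}M_i(\psi).
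$$

Let $H_{ij}$ be the right-hand side of \eqref{Jhyp}. We say that \eqref{Jhyp}
is \emph{consistent by itself} if the relations
$(H_{ij})_{z_l}=(H_{il})_{z_j}$ follow from \eqref{Jhyp} and its
$x$-derivatives, with the $u_{z_ixx}$ treated as free variables.

\begin{theorem}\label{T4}
For $k\ge3$, the system \eqref{Jhyp} is consistent by itself if and only if
$J$ is associative.
\end{theorem}

\begin{proof}
Put $Q_l=\{u_{z_l},\cdot\,,u_x\}$ and $Q_{lm}=\{u_{z_l},\cdot\,,u_{z_m}\}$. We
use $\sigma_l,\sigma_{l,x}$ as coordinates in place of $u_{z_lx},u_{z_lxx}$.
Differentiating $Q_l\sigma_l=u_{z_lx}$ with respect to $z_m$ gives
$$
(\sigma_l)_{z_m}=Q_l^{-1}Q_{lm}\,
\frac{\alpha_l\sigma_{m,x}-\alpha_m\sigma_{l,x}}{\alpha_l-\alpha_m}
+\text{terms free of }\sigma_{l,x},\sigma_{m,x}.
$$
So $\Delta=(H_{12})_{z_3}-(H_{13})_{z_2}$ is an affine function of
$\sigma_{1,x},\sigma_{2,x},\sigma_{3,x}$. By Theorems \ref{T2} and \ref{T3},
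it vanishes when these variables take the values \eqref{sig}. Hence $\Delta$
vanishes identically if and only if its three linear coefficients vanish.

The coefficient of $\sigma_{1,x}$ is
$$
\frac{\alpha_2\alpha_3}{(\alpha_1-\alpha_2)(\alpha_1-\alpha_3)}
\big(Q_{12}Q_1^{-1}Q_{13}-Q_{13}Q_1^{-1}Q_{12}\big).
$$
At $u_x=u_{z_1}=1$, the operator in parentheses equals
$2[L(u_{z_2}),L(u_{z_3})]$. If it vanishes identically, then all
multiplication operators commute, so $J$ is associative.

Conversely, let $J$ be associative. Then all the $Q$'s are multiplication
operators. For $l=1,2,3$, the coefficient of $\sigma_{l,x}$ in
$(H_{12})_{z_3}$ is multiplication by
$$
2u_{z_1}u_{z_2}u_{z_3}u_x^{-1}
\prod_{m\in\{1,2,3\},\ m\ne l}\frac{\alpha_m}{\alpha_l-\alpha_m}.
$$
It is the same in $(H_{13})_{z_2}$, so $\Delta=0$.
\end{proof}

\section{Vector case}\label{vect}

Let $J=\C^N$ be the Jordan algebra of a non-degenerate scalar product. Its
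operations differ from
$$
P(a)b=2(a,b)a-(a,a)b,\qquad a^{-1}=\frac{a}{(a,a)}
$$
only by a fixed reflection, applied to $b$ in the first formula and to the
result in the second. This reflection cancels from all our equations once
$\sigma$ and the inverse elements are replaced by their reflections. Then
\eqref{JSK} becomes \eqref{vSK}. Equations \eqref{JB}, \eqref{Jchain} and
\eqref{Jsup} become formulas (3.1), (3.6) and (3.17) of \cite{BS}, with
$\mu=2\alpha$.

Take the scalar products of $\{u_z,\sigma,u_x\}=u_{zx}$ with $u_x$ and with
$u_z$. They give $2(u_z,\sigma)(u_x,u_x)=(u_{zx},u_x)$ and
$2(u_x,\sigma)(u_z,u_z)=(u_{zx},u_z)$. Hence
$$
\sigma=\frac1{2(u_z,u_x)}\left(\frac{(u_{zx},u_x)}{(u_x,u_x)}\,u_x
+\frac{(u_{zx},u_z)}{(u_z,u_z)}\,u_z-u_{zx}\right).
$$
Substitute this expression into \eqref{Jneg}, \eqref{zsym} and \eqref{Jhyp}
and collect terms. The results are, respectively, the negative flow (3.7),
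(3.10), the $z$-symmetry (3.11) and the system of Section 3.5 in \cite{BS}.
The length of those formulas comes from expanding $\sigma$.

The constant-separant system of \cite{BS} is reached by a substitution with
radicals and is written out there only on the sphere. The system \eqref{JNLS}
is rational, needs no constraint, and is reached by the rational substitution
$v=u-(\sigma+\frac12u_z^{-1})^{-1}$.

Finally, the Jordan algebra of a scalar product is associative exactly when
$N\le2$. By Theorem \ref{T4}, the vector hyperbolic system is consistent by
itself for $N=1,2$, and it needs the negative flows for every $N\ge3$.

\end{document}
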